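\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

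\title[The sharp phase range for regular geodesics]{The sharp phase range for regular geodesics of almost calibrated $(1,1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and Yau constructed regular geodesics in the space $\cH$ of almost calibrated $(1,1)$-forms on a compact K\"ahler $n$-fold when the phase $\hth$ is hypercritical. We determine exactly when such geodesics exist, for every $n\geq2$. If $|\hth|\geq(n-1)\frac{\pi}{2}$, equality included, then any two points of $\cH$ are joined by a $C^{1,1}$ geodesic. If $|\hth|<(n-1)\frac{\pi}{2}$, then on every manifold with $\cH\neq\emptyset$ there are two points which are joined by no weak geodesic of class $W^{2,n+1}$. When the metric is flat on an open set, even $C^1$ regularity fails. The existence result is a case of a $C^{1,1}$ theorem for the geodesic equation attached to any convex, unitarily invariant, elliptic constraint. That theorem also gives $C^{1,1}$ geodesics for the generalised Monge-Amp\`ere equations studied by Chen, Ghosh and Nie.
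\end{abstract}

\maketitle

\section{Introduction}

Under mirror symmetry, special Lagrangian sections of a torus fibration correspond to solutions of the deformed Hermitian-Yang-Mills (dHYM) equation \cite{LYZ, MMMS}. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $\alpha$ be a closed real $(1,1)$-form, and write $\alpha_\phi=\alpha+\ddb\phi$. The equation reads
\[
\Im\left(e^{-\ii\hth}(\omega+\ii\alpha_\phi)^n\right)=0,\qquad\text{where}\quad\int_X(\omega+\ii\alpha)^n\in\R_{>0}\,e^{\ii\hth}.
\]
Guided by work of Thomas \cite{Th} and Solomon \cite{Sol} on Lagrangians, Collins-Yau \cite{CY} approached it as an infinite dimensional GIT problem. The symmetric space of that problem is the set $\cH$ of smooth potentials $\phi$ for which
\[
\mu_\phi:=\Re\left(e^{-\ii\hth}(\omega+\ii\alpha_\phi)^n\right)>0,
\]
equipped with the $L^2(\mu_\phi)$ metric. We assume throughout that $\cH\neq\emptyset$ whenever $\cH$ is discussed. Let $\Theta(\alpha_\phi)=\sum_j\arctan\lambda_j$, where the $\lambda_j$ are the eigenvalues of $\alpha_\phi$ with respect to $\omega$. Then $\hth$ has a unique lift to $(-n\frac\pi2,n\frac\pi2)$ such that
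\[
\cH=\left\{\phi\in C^\infty(X,\R):|\Theta(\alpha_\phi)-\hth|<\tfrac\pi2\right\};
\]
see \cite[Section 2]{CCL}. We always use this lift. Solutions of the dHYM equation are the critical points of a functional $\mathcal J$ which is convex along smooth geodesics, so the strength of the method depends on how regular geodesics are.

In the hypercritical case $|\hth|>(n-1)\frac\pi2$, the main analytic theorem of \cite{CY} joins any two points of $\cH$ by a weak geodesic with bounded complex Hessian, which is therefore $C^{1,\gamma}$ for all $\gamma<1$. In the same range Jacob \cite{Jac} constructed continuous geodesics, following Rubinstein-Solomon \cite{RS}. Chu-Collins-Lee \cite{CCL} raised the regularity to $C^{1,1}$ and showed that $C^2$ fails. Collins-Yau single out the existence of regular geodesics for $|\hth|\leq(n-1)\frac\pi2$ as the main analytic obstacle to extending their theory \cite[Section 8.1]{CY}. We settle this question in every phase.

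\begin{thm}\label{thm: main}
Suppose $n\geq2$ and $\cH\neq\emptyset$.
\begin{enumerate}
\item If $|\hth|\geq(n-1)\frac\pi2$, then any $\phi_0,\phi_1\in\cH$ are joined by a unique weak geodesic. It lies in $C^{1,1}(X\times[0,1])$, and $\mathcal J$ is convex along it.
\item If $|\hth|<(n-1)\frac\pi2$, then there are $\phi_0,\phi_1$ in one path component of $\cH$ such that no weak geodesic joining them lies in $W^{2,n+1}(X\times(0,1))$. If $\omega$ is flat on some non-empty open set, they can be chosen so that, in addition, none lies in $C^1(X\times(0,1))$.
\end{enumerate}
\end{thm}

Weak geodesics are understood in the viscosity sense of \cite{RS, Jac, CY}; see Definition~\ref{defn: weak}. The new case of (1) is $|\hth|=(n-1)\frac\pi2$. There the eigenvalues of an almost calibrated form have no a priori lower bound, and the constants in the estimates of \cite{CY} degenerate. Part (2) shows that in every remaining phase the regularity theorems of \cite{CY, CCL} fail, for every manifold, metric and class. This includes supercritical phases, for which the dHYM equation itself has a good regularity theory. Local singular solutions of the subcritical special Lagrangian equation are known from work of Nadirashvili-Vl\u{a}du\c{t} \cite{NV}, Wang-Yuan \cite{WY} and Mooney-Savin \cite{MS}. We do not use them, and our examples have smooth endpoints on a closed manifold.

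Part (1) follows from a theorem in which the phase operator plays no role. Call a set $\Gamma\subset\Herm(n)$ \emph{admissible} if it is open, convex, non-empty, not all of $\Herm(n)$, invariant under unitary conjugation, and stable under adding semipositive matrices. We identify $(1,1)$-forms with matrices by means of $\omega$-unitary frames, and put $\cH_\Gamma=\{\phi\in C^\infty(X,\R):\alpha_\phi\in\Gamma\}$. A \emph{$\Gamma$-geodesic} is a viscosity solution $u(x,t)$ of
\[
u_{tt}\geq0,\qquad\alpha_u-\frac{\ii\,\del u_t\wedge\bar\del u_t}{u_{tt}}\in\del\Gamma,
\]
in the sense of Definition~\ref{defn: Gamma}.

\begin{thm}\label{thm: convex}
Let $\Gamma$ be admissible. Any $\phi_0,\phi_1\in\cH_\Gamma$ are joined by a unique $\Gamma$-geodesic $u$, and
\[
\|u\|_{C^{1,1}(X\times[0,1])}\leq C.
\]
The constant depends only on $(X,\omega,\alpha)$, the $C^4$ norms of $\phi_0$ and $\phi_1$, a number $\kappa\in(0,1]$ such that $\alpha_{\phi_i}-2\kappa\omega\in\Gamma$ for $i=0,1$, and a number $R\geq0$ such that $-RI\notin\Gamma$.
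\end{thm}

For Theorem~\ref{thm: main} one takes $\Gamma=\{\Theta>\hth-\frac\pi2\}$ and $R=0$, so the estimate is uniform as $\hth$ decreases to $(n-1)\frac\pi2$. For the cone of positive matrices one recovers the theorem of Chen \cite{Chen} and Chu-Tosatti-Weinkove \cite{CTW}. Recently Chen-Ghosh-Nie \cite{CGN} introduced spaces of potentials and geodesics for generalised Monge-Amp\`ere equations. Their theory covers the supercritical dHYM equation, through spaces which in general differ from $\cH$. They construct bounded weak geodesics, and leave open a uniform bound for the complex Hessian of their approximate geodesics. Theorem~\ref{thm: convex} solves their geodesic equation in $C^{1,1}$; see Corollary~\ref{cor: gMA}.

We estimate the geodesic itself. We do not prove uniform estimates for the $\epsilon$-geodesics of \cite{CY} at $|\hth|=(n-1)\frac\pi2$, nor for those of \cite{CGN}. Instead we use the Legendre transform in time, which turns the geodesic equation into a family of obstacle problems on $X$ indexed by the dual variable $\tau$. This duality is due to Darvas-Rubinstein \cite{DR1, DR2}. It was extended by Ross-Witt Nystr\"om \cite{RWN} and, to the real analogue of our range of phases, by Pidaparthy-Rubinstein \cite{PR}. We penalize the obstacle problems as Berman did \cite{Ber}; this method gave $C^{1,1}$ regularity of a single envelope in \cite{Tos, CZ, CM}. Regularity for each $\tau$ does not by itself make the geodesic $C^1$. Our contribution is a pair of estimates across the family: semiconcavity jointly in $(x,\tau)$, and uniform concavity in $\tau$ away from the obstacle.

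For part (2) of Theorem~\ref{thm: main} we observe that $\int_Xu_t\,\mu_u$ is constant along any geodesic of class $W^{2,n+1}$. We then choose endpoints, differing only in a small ball, for which barriers force this integral to be larger at $t=0$ than at $t=1$. The endpoints are radial in the ball, an ansatz related to those of Solomon-Yuval \cite{SY} and Jacob-Sheu \cite{JS}. The mechanism comes from optimal transport, where a cross-curvature of the wrong sign destroys regularity (Loeper \cite{Loe}) and the convexity of the set of $c$-convex functions (Figalli-Kim-McCann \cite{FKM}).

The paper is arranged as follows. Section~\ref{sec: frame} sets up weak geodesics and proves uniqueness. Section~\ref{sec: prelim} introduces the penalized equation, and Section~\ref{sec: C2} proves its second order and gradient estimates. Section~\ref{sec: exist} contains the estimates in $\tau$, the existence theorem and its applications. Section~\ref{sec: lower} treats the lower phases.

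\section{The variational framework and weak geodesics}\label{sec: frame}

For a function $u$ on $X\times(0,1)$, the form $\alpha$ and the Hessian of $u$ define a Hermitian form on $\mathbb C\del_t\oplus T^{1,0}X$. In a unitary frame it is
\[
M[u]=\begin{pmatrix}a&b^*\\ b&A\end{pmatrix},\qquad a=u_{tt},\quad b=(u_{tj}),\quad A=(\alpha_{j\bar k}+u_{j\bar k}).
\]
For any Hermitian matrix $M$ in this block form, set
\[
\zeta(M)=\ii a+b^*(I+\ii A)^{-1}b,\qquad\mathcal D(M)=\zeta(M)\det(I+\ii A).
\]
Thus $\mathcal D(M)=\det(\diag(0,I)+\ii M)$, and the geodesic equation of \cite{CY} is $\Im(e^{-\ii\hth}\mathcal D(M[u]))=0$. We have $\Re\zeta=b^*(I+A^2)^{-1}b\geq0$, and $\zeta$ vanishes only if $a=0$ and $b=0$. Taking $\arg$ in $[-\frac\pi2,\frac\pi2]$, define
\[
\Theta^\pm(M)=\begin{cases}\Theta(A)+\arg\zeta(M)&\text{if }\zeta(M)\neq0,\\ \Theta(A)\pm\frac\pi2&\text{if }\zeta(M)=0.\end{cases}
\]
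These are the upper and lower semicontinuous space-time angles of \cite{RS, Jac}. They are non-decreasing in $a$, and $\Theta^+(-M)=-\Theta^-(M)$.

\begin{defn}\label{defn: weak}
A weak geodesic joining $\phi_0,\phi_1\in\cH$ is a function $u\in C^0(X\times[0,1])$ with $u(\cdot,i)=\phi_i$ and the following property. If a smooth function $\varphi$ touches $u$ from above at a point of $X\times(0,1)$, then $\Theta^+(M[\varphi])\geq\hth$ there. If it touches from below, then $\Theta^-(M[\varphi])\leq\hth$ there.
\end{defn}

Recall from \cite[Section 2]{CY} the functional $CY_{\mathbb C}$ whose differential at $\phi$ is the form $(\omega+\ii\alpha_\phi)^n$, and that $\mathcal J=-\Im(e^{-\ii\hth}CY_{\mathbb C})$. The next lemma holds in every phase.

\begin{lem}\label{lem: stokes}
If a weak geodesic $u$ joining $\phi_0,\phi_1$ lies in $W^{2,n+1}$, then
\begin{equation}\label{eq: conserve}
\int_Xu_t(\cdot,0)\,\mu_{\phi_0}=\int_Xu_t(\cdot,1)\,\mu_{\phi_1}.
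\end{equation}
If $u\in C^{1,1}$, then $\mathcal J(u(\cdot,t))$ is convex in $t$.
\end{lem}
\begin{proof}
The map $t\mapsto u(\cdot,t)$ is $C^1$ from $[0,1]$ to $L^{n+1}(X)$, so \eqref{eq: conserve} makes sense. Since $n+1$ exceeds half the dimension of $X\times(0,1)$, the function $u$ has a second order Taylor expansion almost everywhere, given by its weak derivatives. At such points $\Theta^-(M[u])\leq\hth\leq\Theta^+(M[u])$ by semicontinuity. Hence $e^{-\ii\hth}\mathcal D(M[u])$ is real and non-negative almost everywhere.

For smooth $v$, integration by parts on $X$ gives
\[
\frac{d^2}{dt^2}CY_{\mathbb C}(v)=\frac d{dt}\int_Xv_t\,(\omega+\ii\alpha_v)^n=-\ii\int_X\mathcal D(M[v])\,\omega^n.
\]
Extend $u-(1-t)\phi_0-t\phi_1$ to an odd, $2$-periodic function of $t$ and smooth it by the heat kernel. This gives smooth $v_j\to u$ in $W^{2,n+1}$ with the same boundary values. As $\mathcal D$ has degree $n+1$, we have $\mathcal D(M[v_j])\to\mathcal D(M[u])$ in $L^1$. Multiply the identity by $e^{-\ii\hth}$ and pass to the limit. The real part gives \eqref{eq: conserve}. The imaginary part gives $\frac{d^2}{dt^2}\mathcal J\geq0$ as a distribution, and $\mathcal J(u(\cdot,t))$ is continuous if $u\in C^{1,1}$.
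\end{proof}

When $a\neq0$ we have
\begin{equation}\label{eq: schur}
\Theta^\pm(M)=\Theta\left(A-\frac{bb^*}a\right)+\operatorname{sgn}(a)\frac\pi2.
\end{equation}
Indeed, both sides are arguments of $\mathcal D(M)=\ii a\det(I+\ii(A-bb^*/a))$, both are continuous in $b$, and they agree at $b=0$. Accordingly, for admissible $\Gamma$ we put
\[
\hG=\{M:a>0,\ A-bb^*/a\in\Gamma\}.
\]
For $a>0$, the form $A-bb^*/a$ is obtained by minimizing the form $M$ over the first coordinate, so it is concave and non-decreasing in $M$. Hence $\hG$ is open, convex and stable under adding semipositive matrices.

\begin{defn}\label{defn: Gamma}
A $\Gamma$-geodesic joining $\phi_0,\phi_1\in\cH_\Gamma$ is a function $u\in C^0(X\times[0,1])$ with $u(\cdot,i)=\phi_i$ such that, at interior points, $M[\varphi]$ lies in the closure $\operatorname{cl}\hG$ if $\varphi$ touches $u$ from above, and $M[\varphi]\notin\hG$ if $\varphi$ touches $u$ from below.
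\end{defn}

The following is the Hermitian version of the product structure found in \cite{PR}.

\begin{lem}\label{lem: same}
Let $n\geq2$ and $\hth\geq(n-1)\frac\pi2$. Then $\Gamma=\{\Theta>\hth-\frac\pi2\}$ is admissible, $\cH=\cH_\Gamma$, and the weak geodesics are exactly the $\Gamma$-geodesics.
\end{lem}
\begin{proof}
The set $\{\Theta>\sigma\}$ is convex for $\sigma\geq(n-2)\frac\pi2$, by Yuan \cite{Yuan}. The other conditions on $\Gamma$ are clear, and $\cH=\cH_\Gamma$ because $\Theta<n\frac\pi2\leq\hth+\frac\pi2$. By \eqref{eq: schur}, $a<0$ implies $\Theta^\pm<\hth$. The open set $\{\Theta^->\hth\}$ therefore lies in $\{a>0\}$, and so equals $\hG$. The closed set $\{\Theta^+\geq\hth\}$ contains $\hG$. Any of its elements has $a\geq0$, and moves into $\hG$ when we add $\eta>0$ to $a$ and then $\eta I$ to $A$. So this set is $\operatorname{cl}\hG$.
\end{proof}

\begin{lem}\label{lem: unique}
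Two points $\phi_0,\phi_1\in\cH_\Gamma$ are joined by at most one $\Gamma$-geodesic.
\end{lem}
\begin{proof}
As in \cite{Jac}, convexity provides a strict subsolution. Suppose $u_1,u_2$ are two such geodesics and $u_1>u_2$ somewhere. Let $v=(1-s)u_1+s(\phi_0+t^2)$. For small $s>0$, the function $v-u_2$ has an interior maximum $p$. Since $M[\phi_0+t^2]\in\hG$, there is $\eta>0$ such that $M[\varphi]-2\eta I\in\operatorname{cl}\hG$ whenever $\varphi$ touches $v$ from above. In a small chart, holomorphic in the $X$ variables, subtract $|\cdot-p|^4$ from $v$. The maximum becomes strict, and the last property persists with $\eta$ in place of $2\eta$.

By \cite[Lemma 3.1, Theorem 3.2]{CIL} there are points $p_k,q_k\to p$ with $k|p_k-q_k|^2\to0$, a Hessian $P_k$ in the closed superjet of $v$ at $p_k$, and a Hessian $Q_k$ in the closed subjet of $u_2$ at $q_k$, such that $P_k(\xi,\xi)-Q_k(\xi',\xi')\leq3k|\xi-\xi'|^2$ for all $\xi,\xi'$. Let $M_k$ and $M_k'$ be the corresponding Hermitian matrices in a smooth unitary frame. Apply the inequality to the real and imaginary parts of vectors having the same components in this frame at $p_k$ and $q_k$. We get $M_k'\geq M_k-o(1)I$. As $M_k-\eta I\in\operatorname{cl}\hG$, this gives $M_k'\in\hG$ for large $k$, a contradiction.
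\end{proof}

\section{Analytic preliminaries}\label{sec: prelim}

In Sections~\ref{sec: prelim}--\ref{sec: exist} we fix the data of Theorem~\ref{thm: convex}. Replacing $\alpha$ by $\alpha_{\phi_0}$ and each $\phi_i$ by $\phi_i-\phi_0$, we may assume $\alpha-2\kappa\omega\in\Gamma$. The function
\[
f_\Gamma(A)=\sup\{s:A-sI\in\Gamma\}
\]
is finite, concave, non-decreasing and unitarily invariant, and $\Gamma=\{f_\Gamma>0\}$. For $0<\delta<1$, let $\chi_\delta$ be a radial mollifier on $\Herm(n)$ at scale $\delta$, and put
\[
f=(1-\delta)f_\Gamma*\chi_\delta+\frac\delta n\Tr.
\]
Then $f$ is smooth, concave, unitarily invariant and uniformly elliptic, and it tends to $f_\Gamma$ locally uniformly as $\delta\to0$. For small $\delta$,
\begin{equation}\label{eq: fprops}
f(A+sI)=f(A)+s,\qquad f(A)\leq R+\tfrac1n\Tr A,\qquad f(\alpha),\,f(\alpha_{\phi_i})\geq\kappa.
\end{equation}
The second property follows by averaging $A$ over the unitary group. We also use the standard formulas for derivatives of concave symmetric functions; see \cite{Sz}. At $\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\geq\dots\geq\lambda_n$, the matrix $Df$ is diagonal, with entries $0<f_1\leq\dots\leq f_n$ summing to $1$. For Hermitian $T$,
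\begin{equation}\label{eq: D2f}
-D^2f(T,T)\geq2\sum_{\lambda_j>\lambda_i}\frac{f_i-f_j}{\lambda_j-\lambda_i}|T_{i\bar j}|^2.
\end{equation}

Let $g$ be the Riemannian metric, scaled so that an $\omega$-unitary frame satisfies $g(\del_j,\del_{\bar k})=\delta_{jk}$. We write $\nabla$ for its connection and $\tn$ for the product connection on $X\times\R$, with coordinate $\tau$ on $\R$. On the product, $g$ denotes the pull-back from $X$. The penalized equation is
\begin{equation}\label{eq: pen}
f(\alpha_\psi)=\beta,\qquad\beta:=e^{(\psi-h)/\delta}.
\end{equation}
It is an equation on $X$, with $\tau$ as a parameter in an interval. The given smooth function $h(x,\tau)$ is assumed to satisfy, for some $C_0\geq1$,
\begin{equation}\label{eq: h}
|h|+|\nabla h|\leq C_0,\qquad-1\leq h_\tau\leq0,\qquad\tn^2h\leq C_0\,g.
\end{equation}
A constant is \emph{uniform} if it depends only on $C_0$ and the data listed in Theorem~\ref{thm: convex}. In particular, it depends neither on $\delta$ nor on the ellipticity constant of $f$. The letters $C$ and $c$ denote positive uniform constants.

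Let $\psi(x,\tau)$ be a smooth solution of \eqref{eq: pen}, and let $Lv=Df(\alpha_\psi)(\ddb v)$. Concavity and \eqref{eq: fprops} give
\begin{equation}\label{eq: Lpsi}
-L\psi\geq\kappa-\beta,\qquad L(\phi_i-\psi)\geq\kappa-\beta,\qquad\Delta\psi\geq-C.
\end{equation}

\begin{lem}\label{lem: C0}
We have $\beta\leq C$, $-1\leq\psi_\tau\leq0$ and $\psi_{\tau\tau}\leq0$. Moreover, for $i=0,1$,
\begin{equation}\label{eq: C0}
\phi_i+\min_X(h-\phi_i)+\delta\log\kappa\leq\psi\leq h+C\delta.
\end{equation}
In particular $|\psi|\leq C_*$ for a uniform $C_*$.
\end{lem}
\begin{proof}
At a maximum of $\psi-h$ on $X$ we have $\beta\leq f(\alpha_h)\leq C$. At a minimum of $\psi-\phi_i$ we have $\beta\geq\kappa$. This proves the bound for $\beta$ and \eqref{eq: C0}. The rest follows from the maximum principle, since $L\psi_\tau=\frac\beta\delta(\psi_\tau-h_\tau)$ and $L\psi_{\tau\tau}\geq\beta_{\tau\tau}\geq\frac\beta\delta\psi_{\tau\tau}$.
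\end{proof}

\begin{lem}\label{lem: modulus}
The functions $\psi(\cdot,\tau)$ have a uniform modulus of continuity.
\end{lem}
\begin{proof}
Fix $\tau$ and $s\in(0,\frac12)$. Let $\sigma\in(0,s]$ be chosen below, and put $r=\sigma e^{-2C_*/\sigma}$. Let $(x,y)$ be a maximum point on $X\times X$ of
\[
\Phi(x,y)=(1-s)\psi(x)-\psi(y)-\sigma\log\left(1+d(x,y)/r\right).
\]
From $\Phi(x,y)\geq\Phi(x,x)$ we get $d(x,y)\leq\sigma$. Let $P$ be parallel transport along a minimizing geodesic from $x$ to $y$, and let $V\in T_xX$ be a unit vector. Displacing the geodesic along the parallel extension of $V$ shows that
\[
d(\exp_x\epsilon V,\exp_y\epsilon PV)\leq(1+C\epsilon^2)\,d(x,y)
\]
for small $|\epsilon|$. So the logarithm grows by at most $C\epsilon^2$, and therefore
\[
(1-s)\nabla^2\psi(x)\leq P^*\nabla^2\psi(y)+C\sigma g.
\]
Since $P$ is unitary, it follows that
\[
(1-s)\alpha_\psi(x)+s\alpha(x)\leq P^*\alpha_\psi(y)+C'\sigma\omega
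\]
for a uniform $C'\geq1$. Take $\sigma=s\kappa/C'$ and apply $f$. By concavity and \eqref{eq: fprops} we get $(1-s)\beta(x)\leq\beta(y)$. Thus
\[
\psi(x)-\psi(y)\leq h(x)-h(y)-\delta\log(1-s)\leq Cs.
\]
Hence $\Phi\leq Cs$ everywhere, and $|\psi(x')-\psi(y')|\leq Cs$ whenever $d(x',y')\leq r$.
\end{proof}

\section{The second order and gradient estimates}\label{sec: C2}

We now bound the Hessian in $(x,\tau)$ from above. The test function is modelled on that of Hou-Ma-Wu \cite{HMW}. Real Hessian estimates of this kind in the $X$ directions alone were obtained in \cite{CM, CHZ}. The equation is not elliptic in $\tau$, and we compensate by normalizing only the $X$ component of the test vector.

\begin{prop}\label{prop: C2}
There is a uniform $\delta_0>0$, independent of $C_0$, such that for $\delta\leq\delta_0$ and each $\tau$,
\[
\tn^2\psi\leq CK^2g+d\tau^2,\qquad\text{where }K=C_0+\sup_X|\nabla\psi(\cdot,\tau)|.
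\]
\end{prop}
\begin{proof}
Fix $\tau$, let $S=\tn^2\psi-d\tau^2$, and define
\[
\Lambda(x)=\max\{S(\xi,\xi):\xi=V+k\del_\tau,\ V\in T_xX,\ |V|=1,\ k\in\R\}.
\]
This is finite and continuous because $S(\del_\tau,\del_\tau)\leq-1$. For $N>0$ to be chosen, set
\begin{gather*}
\gamma=\tfrac14\left(K^{-2}|\nabla\psi|^2+\psi_\tau^2\right)\leq\tfrac12,\qquad\varphi(\gamma)=-\tfrac12\log(1-\gamma),\\
H(\psi)=-\frac{3N}2\psi+\frac N{4C_*}\psi^2.
\end{gather*}
Then $\frac12\leq\varphi'\leq1$, $\varphi''=2(\varphi')^2$, $-2N\leq H'\leq-N$ and $H''=N/(2C_*)$. It suffices to prove $\Lambda\leq CK^2$ at a maximum point $x_0$ of $\Lambda e^{\varphi(\gamma)+H(\psi)}$. We compute at $x_0$, and may assume $\Lambda\geq\max\{K^2,2C_0\}$ there.

Choose a unitary frame $\del_1,\dots,\del_n$ in which $\alpha_\psi$ is diagonal, with entries $\lambda_1\geq\dots\geq\lambda_n$. Let $\xi=V+k\del_\tau$ attain $\Lambda$. Write $V=W+\overline W$ with $W=\sum_jW_j\del_j$, so that $\sum_j|W_j|^2=\frac12$. The form $B=\Lambda g-S$ is semipositive and $B(\xi,\cdot)=0$. Together with $\Delta\psi\geq-C$, this gives
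\begin{equation}\label{eq: sizes}
|\nabla^2\psi|+|k||\nabla\psi_\tau|\leq C\Lambda,\qquad k^2\leq B(k\del_\tau,k\del_\tau)=B(V,V)\leq C\Lambda.
\end{equation}

\smallskip\noindent\textbf{Step 1: the basic inequality.}
Use Riemannian normal coordinates $z_i$ at $x_0$, and trivialize $TX\oplus\R$ by radial parallel transport. Given complex vectors $\eta_1,\dots,\eta_n$, extend $\xi$ as $\xi+2\Re\sum_iz_i\eta_i$. The function $\tilde\Lambda=S(\xi,\xi)/g(\xi,\xi)$ is smooth and touches $\Lambda$ from below at $x_0$. Differentiate the identity $(\tilde\Lambda g-S)(\xi,\xi)=0$ once and twice. We find that
\[
Y_i:=\del_i\log\tilde\Lambda=\Lambda^{-1}(\nabla_iS)(\xi,\xi)
\]
does not depend on the $\eta_i$, and that $L\tilde\Lambda=(LS)(\xi,\xi)+\sum_if_iR_i$. Here $L$ acts on the components of $S$, and
\[
R_i=4\Re\big[(\nabla_iS)(\xi,\bar\eta_i)-\Lambda Y_i\,g(\xi,\bar\eta_i)\big]-2B(\eta_i,\bar\eta_i).
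\]

Let $T=\tn_\xi\alpha_\psi$. Differentiate \eqref{eq: pen} twice in the direction $\xi$ and commute derivatives. The error terms are $O(|\nabla^2\psi|+|k||\nabla\psi_\tau|+K)$, so by \eqref{eq: h} and \eqref{eq: sizes},
\[
(LS)(\xi,\xi)\geq-D^2f(T,T)+\frac\beta\delta(\Lambda-C_0)-C\Lambda.
\]
Differentiating \eqref{eq: pen} once, and using $2\langle v-v',v\rangle\geq-\frac12|v'|^2$, we get
\[
L\gamma\geq\frac12\mathcal E-\frac\beta{4\delta}-C,\qquad\mathcal E:=\sum_if_i\left(K^{-2}|\nabla_i\nabla\psi|^2+|\psi_{\tau i}|^2\right).
\]
Put
\[
\mathcal G=-D^2f(T,T)+\sum_if_iR_i,\qquad P_i=\varphi''|\gamma_i|^2+H''|\psi_i|^2.
\]
The maximum principle for $\log\tilde\Lambda+\varphi(\gamma)+H(\psi)$, with \eqref{eq: Lpsi}, gives
\[
0\geq\frac{\mathcal G}\Lambda+\sum_if_i(P_i-|Y_i|^2)+\frac{\mathcal E}4+N\kappa-C_1+\beta\left(\frac1{4\delta}-2N\right),
\]
where $C_1$ depends only on $(X,\omega,\alpha)$ and $R$. Fix $N=(C_1+2)/\kappa$ and $\delta_0=1/(8N)$. Then, for every choice of the $\eta_i$,
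\begin{equation}\label{eq: basic}
0\geq\frac{\mathcal G}\Lambda+\sum_if_i(P_i-|Y_i|^2)+\frac{\mathcal E}4+2.
\end{equation}
The first order condition $Y_i=-\varphi'\gamma_i-H'\psi_i$ gives $|Y_i|^2\leq\varphi''|\gamma_i|^2+8N^2|\psi_i|^2$. Hence, for a uniform $c_1>0$,
\begin{equation}\label{eq: Pi}
P_i\geq c_1|Y_i|^2,\qquad P_i-|Y_i|^2\geq-CK^2.
\end{equation}
Taking all $\eta_i=0$ makes $\mathcal G\geq0$, so \eqref{eq: basic} gives $\mathcal E\leq CK^2$. Since $f_n\geq\frac1n$, we get $|\psi_{n\bar n}|\leq CK^2$, and therefore
\begin{equation}\label{eq: lower}
\lambda_i\geq-CK^2\qquad\text{for all }i.
\end{equation}

\smallskip\noindent\textbf{Step 2: the indices with $f_i$ small.}
Let $\bar f=\sum_jf_j|W_j|^2>0$. For $\epsilon\in(0,\frac12)$ to be chosen, define
\[
\mathsf I=\{i:f_i\geq\epsilon^{-2}\bar f\},\qquad\mathsf J=\{j:f_j\leq\epsilon^{-1}\bar f\}.
\]
From $B(\xi,\cdot)=0$ we have $S(\xi,\del_{\bar j})=\Lambda W_j$. With \eqref{eq: sizes} this gives $\Lambda^2\bar f\leq2(K^2+k^2)\mathcal E\leq C\Lambda\mathcal E$. By \eqref{eq: Pi},
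\begin{equation}\label{eq: small}
\sum_{i\notin\mathsf I}f_i(P_i-|Y_i|^2)\geq-\frac{CK^2}{\epsilon^2\Lambda}\mathcal E.
\end{equation}

\smallskip\noindent\textbf{Step 3: the indices with $f_i$ large.}
Let $W'=\sum_{j\in\mathsf J}W_j\del_j$ and $w=\sum_{j\in\mathsf J}|W_j|^2$. By the definition of $\mathsf J$ we have $w\geq\frac12-\epsilon$. Take $\eta_i=-Y_iW'$ for $i\in\mathsf I$, and $\eta_i=0$ otherwise. We have
\begin{gather*}
g(\xi,\overline{W'})=w,\qquad B(W',\overline{W'})=\Lambda w-\sum_{j\in\mathsf J}\lambda_j|W_j|^2+O(1),\\
(\nabla_iS)(\xi,\del_{\bar j})=T_{i\bar j}+O(K).
\end{gather*}
So, for $i\in\mathsf I$,
\[
R_i\geq\Big(2\Lambda w+2\sum_{j\in\mathsf J}\lambda_j|W_j|^2-CK^2\Big)|Y_i|^2-4|Y_i|\sum_{j\in\mathsf J}|W_j||T_{i\bar j}|-1.
\]
If $i\in\mathsf I$ and $j\in\mathsf J$, then $f_j\leq\epsilon f_i$, and in particular $\lambda_j>\lambda_i$. Thus \eqref{eq: D2f} gives
\[
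-D^2f(T,T)\geq2(1-\epsilon)\sum_{i\in\mathsf I}f_i\sum_{j\in\mathsf J}\frac{|T_{i\bar j}|^2}{\lambda_j-\lambda_i}.
\]
On the other hand,
\[
4|Y_i||W_j||T_{i\bar j}|\leq2(1-\epsilon)\frac{|T_{i\bar j}|^2}{\lambda_j-\lambda_i}+\frac{2(\lambda_j-\lambda_i)}{1-\epsilon}|W_j|^2|Y_i|^2.
\]
By \eqref{eq: sizes} and \eqref{eq: lower}, $(\lambda_j-\lambda_i)/(1-\epsilon)\leq\lambda_j+C\epsilon\Lambda+CK^2$. When we add these estimates, the terms containing $T$ cancel, and so do the sums $\sum_j\lambda_j|W_j|^2$. What remains is
\begin{equation}\label{eq: large}
\mathcal G\geq(\Lambda-C\epsilon\Lambda-CK^2)\sum_{i\in\mathsf I}f_i|Y_i|^2-1.
\end{equation}

Now insert \eqref{eq: Pi}, \eqref{eq: small} and \eqref{eq: large} into \eqref{eq: basic}. With $C$ independent of $\epsilon$, we obtain
\[
0\geq\Big(c_1-C\epsilon-\frac{CK^2}\Lambda\Big)\sum_{i\in\mathsf I}f_i|Y_i|^2+\Big(\frac14-\frac{CK^2}{\epsilon^2\Lambda}\Big)\mathcal E+1.
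\]
Fix $\epsilon$ with $C\epsilon\leq c_1/2$. One of the two brackets must be negative, and this bounds $\Lambda/K^2$ uniformly.
\end{proof}

The gradient estimate follows by interpolation. Combining a modulus of continuity with an estimate of Hou-Ma-Wu type is the strategy used by Chu-Liu \cite{CL} for complex Hessian equations, after work of Cheng-Xu. A different direct proof was given by Guo-Song \cite{GS}. For the critical dHYM equation, Fu-Yau-Zhang \cite{FYZ} argued instead through a Liouville theorem.

\begin{cor}\label{cor: uniform}
For $\delta\leq\delta_0$ we have
\[
|\nabla\psi|+|\nabla^2\psi|\leq C,\qquad\tn^2\psi\leq Cg+d\tau^2,\qquad|\nabla\psi_\tau|\leq C_2(1-\psi_{\tau\tau}),
\]
with $C$ and $C_2$ uniform.
\end{cor}
\begin{proof}
We first bound $K$, and may assume that $|\nabla\psi|\geq K/2$ at some point. Move from that point a distance $s/K$ along the geodesic with direction $-\nabla\psi$. By Proposition~\ref{prop: C2}, $\psi$ drops by at least $\frac s2-Cs^2$. This is at least $\frac s4$ for a small uniform $s$, so Lemma~\ref{lem: modulus} bounds $K$. The Hessian bounds follow, using $\Delta\psi\geq-C$. Finally, the Cauchy-Schwarz inequality for the semipositive form $Cg+d\tau^2-\tn^2\psi$ gives $|\nabla\psi_\tau|^2\leq C(1-\psi_{\tau\tau})$, and $1-\psi_{\tau\tau}\geq1$.
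\end{proof}

\begin{cor}\label{cor: solve}
For all small $\delta$, equation \eqref{eq: pen} has a unique solution, and it is smooth in $(x,\tau)$.
\end{cor}
\begin{proof}
Fix $\delta$ and $\tau$, and replace $h$ by $h_s=sh(\cdot,\tau)-(1-s)\delta\log f(\alpha)$ for $s\in[0,1]$. Regarded as independent of $\tau$, these functions satisfy \eqref{eq: h} for some $C_0$. At $s=0$ the solution is $\psi=0$. The linearization $L-\beta/\delta$ is invertible, which gives openness. Closedness follows from Corollary~\ref{cor: uniform}, the Evans-Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates. The maximum principle gives uniqueness, and the implicit function theorem gives smoothness in $\tau$.
\end{proof}

\section{Estimates in the dual variable and existence of geodesics}\label{sec: exist}

Let $\tau_*=1+\sup_X|\phi_1-\phi_0|$. For $|\tau|\leq\tau_*$ we now take
\[
h=-\delta\log\left(e^{-\phi_0/\delta}+e^{-(\phi_1-\tau)/\delta}\right).
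\]
Then $0\leq\min\{\phi_0,\phi_1-\tau\}-h\leq\delta\log2$. The differential of $h$ is a convex combination of those of $\phi_0$ and $\phi_1-\tau$, and its Hessian is at most the same combination of their Hessians. So \eqref{eq: h} holds with $C_0$ independent of $\delta$. Let $\psi$ solve \eqref{eq: pen}, and set
\begin{gather*}
p_0=\phi_0-\psi,\qquad p_1=\phi_1-\tau-\psi,\qquad\beta_i=e^{-p_i/\delta},\\
q_0=-\psi_\tau,\qquad q_1=1+\psi_\tau.
\end{gather*}
Then $\beta=\beta_0+\beta_1$, $q_0+q_1=1$, $q_i\geq0$, $p_i\geq-C\delta$ and $|p_i|+|\nabla p_i|\leq C$. Moreover,
\begin{equation}\label{eq: Lpq}
Lp_i\geq\kappa-\beta,\qquad Lq_0=-Lq_1=\delta^{-1}(\beta_0q_0-\beta_1q_1).
\end{equation}
The next lemma is a penalized form of the directional monotonicity familiar from the classical obstacle problem.

\begin{lem}\label{lem: monotone}
We have $|\nabla p_i|\leq C(q_i+\delta)$ for $i=0,1$.
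\end{lem}
\begin{proof}
The two cases are symmetric, so let $i=0$. Fix $\tau$ and maximize
\[
Z=Vp_0+Bp_0-Dq_0
\]
over points of $X$ and unit vectors $V$, where $B,D>0$ are to be chosen. Since $p_0\geq-C\delta$, it suffices to show $Z\leq C\delta$. We may assume the maximum is positive. Extend $V$ from the maximum point by radial parallel transport. Differentiating \eqref{eq: pen} gives $L(Vp_0)\geq\delta^{-1}(\beta_0Vp_0+\beta_1Vp_1)-C_3$ at that point. By \eqref{eq: Lpq},
\[
0\geq LZ\geq B\kappa-C_3+\frac{\beta_0}\delta\big(Z-B(p_0+\delta)\big)+\frac{\beta_1}\delta\big(Vp_1+Dq_1-B\delta\big).
\]
Take $B=(C_3+1)/\kappa$. Since $Z>0$, we have $Dq_0\leq C$ with $C$ independent of $D$. So for a large uniform $D$ we have $q_1\geq\frac12$, and the last term is non-negative. Therefore
\[
\frac{\beta_0}\delta\big(B(p_0+\delta)-Z\big)\geq1.
\]
This gives $Be^{-p_0/\delta}(1+p_0/\delta)\geq1$, so $p_0\leq C\delta$. It also gives $Z\leq B(p_0+\delta)$, which is now at most $C\delta$.
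\end{proof}

\begin{prop}\label{prop: concave}
There is a uniform $c>0$ such that $\psi_{\tau\tau}\leq-c(\kappa-\beta)+\delta$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem: monotone} we can choose $c$ with $c|\nabla p_i|^2\leq q_i^2+\delta^2$. Concavity of $f$ and \eqref{eq: Lpq} give
\[
L\psi_{\tau\tau}\geq\sum_{i=0}^1\beta_i\left(\frac{q_i^2}{\delta^2}+\frac{\psi_{\tau\tau}}\delta\right),\qquad L\beta\leq\sum_{i=0}^1\beta_i\left(\frac{|\nabla p_i|^2}{\delta^2}-\frac{\kappa-\beta}\delta\right).
\]
Hence $Z=\psi_{\tau\tau}+c(\kappa-\beta)$ satisfies $LZ\geq\frac\beta\delta(Z-\delta)$, and the maximum principle gives $Z\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: convex}]
Uniqueness is Lemma~\ref{lem: unique}. Write $\psi^\delta$ for the solution above. Along a sequence $\delta\to0$ it converges uniformly on $X\times[-\tau_*,\tau_*]$ to a function $\Psi$. By Lemma~\ref{lem: C0} and Corollary~\ref{cor: uniform}, $\Psi$ is Lipschitz and semiconcave in $(x,\tau)$, and $C^{1,1}$ in $x$, with uniform constants. It is concave in $\tau$, with slopes in $[-1,0]$. By \eqref{eq: C0}, $\Psi\leq\min\{\phi_0,\phi_1-\tau\}$, with equality when $|\tau|\geq\tau_*-1$.

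On the open set $\mathcal U=\{\Psi<\min\{\phi_0,\phi_1-\tau\}\}$ we have $\beta\to0$ locally uniformly. Hence $\Psi_{\tau\tau}\leq-c\kappa$ on $\mathcal U$, by Proposition~\ref{prop: concave}. Also, for each $\tau$ and in the viscosity sense,
\begin{equation}\label{eq: obstacle}
f_\Gamma(\alpha_\Psi)\geq0\ \text{ on }X,\qquad f_\Gamma(\alpha_\Psi)=0\ \text{ on }\{x:(x,\tau)\in\mathcal U\}.
\end{equation}
Define
\[
u(x,t)=\max_{|\tau|\leq\tau_*}\big(\Psi(x,\tau)+t\tau\big),\qquad0\leq t\leq1.
\]
Then $u(\cdot,i)=\phi_i$. As a supremum, $u$ is convex in $t$, and is Lipschitz and semiconvex in $(x,t)$ with uniform constants. By Legendre duality,
\begin{equation}\label{eq: dual}
\Psi(x,\tau)=\min_{0\leq t\leq1}\big(u(x,t)-t\tau\big).
\end{equation}

\smallskip\noindent\textbf{Regularity.}
Fix $x$. The function $\phi_0-\Psi$ is non-decreasing in $\tau$, and $\phi_1-\tau-\Psi$ is non-increasing. So there are $\tau_-\leq\tau_+$ such that $\Psi=\phi_0$ for $\tau\leq\tau_-$, $\Psi=\phi_1-\tau$ for $\tau\geq\tau_+$, and $(x,\tau)\in\mathcal U$ in between. For $0<t<1$, the maximum defining $u$ can only be attained in $[\tau_-,\tau_+]$, where $\Psi$ is uniformly concave. The maximizer $\tau(x,t)$ is therefore unique, it equals $u_t$, and
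\begin{equation}\label{eq: utt}
|\tau(x,t)-\tau(x,t')|\leq(c\kappa)^{-1}|t-t'|.
\end{equation}

Next let $y$ be close to $x$, and put $d=d(x,y)$. Let $\tau^\delta(x,t)$ be any maximizer of $\psi^\delta(x,\tau)+t\tau$. It converges to $\tau(x,t)$, and $q_0(x,\tau^\delta(x,t))=t$ for small $\delta$. By Corollary~\ref{cor: uniform}, $|\nabla q_0|\leq C_2(1+\del_\tau q_0)$. Integrating along a geodesic from $x$ to $y$, while $\tau$ increases at rate $C_2$, gives
\[
q_0\big(y,\tau^\delta(x,t)+C_2d\big)\geq t-C_2d.
\]
Since $q_0$ is non-decreasing in $\tau$, we get $\tau^\delta(y,t-2C_2d)\leq\tau^\delta(x,t)+C_2d$. Let $\delta\to0$, use \eqref{eq: utt}, and then exchange $x$ and $y$. It follows that $\tau(x,t)$ is Lipschitz on $X\times(0,1)$ with a uniform constant.

Now let $(x',t')$ and $(x'',t'')$ be the ends of a short geodesic of length $l$ in $X\times(0,1)$, with midpoint $(x,t)$. Let $\tau'$ and $\tau''$ be their maximizers. Using $\frac12(\tau'+\tau'')$ as a competitor at the midpoint, we find
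\begin{multline*}
u(x',t')+u(x'',t'')-2u(x,t)\\
\leq\Psi(x',\tau')+\Psi(x'',\tau'')-2\Psi\big(x,\tfrac{\tau'+\tau''}2\big)+\tfrac12(t'-t'')(\tau'-\tau'').
\end{multline*}
The right side is at most $Cl^2$, because $\Psi$ is semiconcave and $|\tau'-\tau''|\leq Cl$. So $u$ is semiconcave as well as semiconvex, which is the $C^{1,1}$ estimate.

\smallskip\noindent\textbf{The equation.}
Let $\varphi$ touch $u$ at an interior point $(x_0,t_0)$, and let $a,b,A$ be the blocks of $M[\varphi]$ there. Put $\tau_0=\tau(x_0,t_0)=\varphi_t(x_0,t_0)$. If $a>0$, let $\tilde\varphi(x)$ be the minimum of $\varphi(x,t)-t\tau_0$ over $t$ near $t_0$. This function is smooth near $x_0$, and
\[
\tilde\varphi(x_0)=\Psi(x_0,\tau_0),\qquad\alpha_{\tilde\varphi}(x_0)=A-bb^*/a.
\]

Suppose $\varphi$ touches from above. Then $a\geq0$. After adding $\eta(t-t_0)^2$ to $\varphi$, and letting $\eta\to0$ at the end, we may assume $a>0$. By \eqref{eq: dual}, $\tilde\varphi$ touches $\Psi(\cdot,\tau_0)$ from above. So \eqref{eq: obstacle} gives $M[\varphi]\in\operatorname{cl}\hG$.

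Suppose $\varphi$ touches from below and $M[\varphi]\in\hG$. Since $a>0$, the convex function $u(x_0,t)-t\tau_0$ has its only minimum at $t_0$. Comparing with $t=0$ and $t=1$ shows that $(x_0,\tau_0)\in\mathcal U$. For $x$ near $x_0$ the minimum in \eqref{eq: dual} is attained near $t_0$, so $\tilde\varphi$ touches $\Psi(\cdot,\tau_0)$ from below. Then \eqref{eq: obstacle} gives $f_\Gamma(A-bb^*/a)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} (1)]
Changing the signs of $\alpha$ and of all potentials if necessary, we may assume $\hth\geq(n-1)\frac\pi2$. Now combine Theorem~\ref{thm: convex} with Lemmas~\ref{lem: same} and~\ref{lem: stokes}.
\end{proof}

\subsection{Applications to generalised Monge-Amp\`ere equations}
Let $\sigma_k$ denote the elementary symmetric functions of the eigenvalues.

\begin{cor}\label{cor: gMA}
Let $\Gamma$ be admissible, and suppose $P=\sum_{k=0}^nc_k\sigma_k$ vanishes on $\del\Gamma$. Then any $\phi_0,\phi_1\in\cH_\Gamma$ are joined by a function $u\in C^{1,1}(X\times[0,1])$ such that, almost everywhere, $\alpha_u\in\overline\Gamma$ and
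\begin{equation}\label{eq: gMA}
\sum_{k=0}^nc_k\binom nk\left(u_{tt}\,\alpha_u^k-k\ii\,\del u_t\wedge\bar\del u_t\wedge\alpha_u^{k-1}\right)\wedge\omega^{n-k}=0.
\end{equation}
\end{cor}
\begin{proof}
The $\Gamma$-geodesic satisfies $M[u]\in\del\hG$ almost everywhere, and in particular $A\in\overline\Gamma$. Equation \eqref{eq: gMA} reads $aP(A)-DP(A)(bb^*)=0$. If $a>0$, the left side equals $aP(A-bb^*/a)$, since $P$ is affine in rank one directions. It vanishes because $A-bb^*/a\in\del\Gamma$. If $a=0$ then $b=0$, since $|b|^2\leq a(\Tr A+nR)$ on $\hG$.
\end{proof}

The spaces of Chen-Ghosh-Nie are the $\cH_\Gamma$ for which $P$ is the polarization of a right-Noetherian polynomial and $\Gamma$ is the component of $\{P>0\}$ containing all large multiples of $I$. This set is admissible by Lin's convexity theorem \cite{Lin}; see \cite[Section 2]{CGN}. Their geodesic equation \cite[Section 3]{CGN} is \eqref{eq: gMA}. The corollary also applies to $P=\sigma_m$ and its G\aa rding cone.

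\section{Lower phase}\label{sec: lower}

We now assume $n\geq2$ and $|\hth|<(n-1)\frac\pi2$, and prove Theorem~\ref{thm: main} (2). This section is independent of Sections~\ref{sec: prelim}--\ref{sec: exist}, and we drop their notation.

\begin{lem}\label{lem: barrier}
Let $u$ be a weak geodesic, and let $D\subset X$ be a compact set such that $u(x,\cdot)$ is affine for every $x\in\del D$. Let $\psi$ be smooth near $D$. If $\Theta(\alpha_\psi)>\hth-\frac\pi2$ on $D$, then $\max_D(\psi-u(\cdot,t))$ is convex in $t$. If $\Theta(\alpha_\psi)<\hth+\frac\pi2$ on $D$, then $\max_D(u(\cdot,t)-\psi)$ is convex in $t$.
\end{lem}
\begin{proof}
Suppose the first function is not convex. Then there are an affine function $l(t)$, a number $\eta>0$ and times $t_1<t_2$ such that $\psi+l+\eta t^2-u$ attains its maximum over $D\times[t_1,t_2]$ at a point $(x,t)$ with $t_1<t<t_2$. Over $\del D$ this function is strictly convex in $t$, so $x$ is an interior point of $D$. Thus $\psi+l+\eta t^2$ touches $u$ from below, up to a constant. Its angle is $\Theta^-=\Theta(\alpha_\psi)+\frac\pi2>\hth$, a contradiction. The second statement is symmetric.
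\end{proof}

Fix a point of $X$ and holomorphic coordinates $z$ centered there, such that $\omega$ equals $\omega_E=\ddb|z|^2$ at $z=0$. If $\omega$ is flat on an open set, we arrange that $\omega=\omega_E$ near $z=0$.

\begin{lem}\label{lem: normal}
If $\lambda\in\R$ and $|n\arctan\lambda-\hth|<\frac\pi2$, then there is $\phi_*\in\cH$ with $\alpha_{\phi_*}=\lambda\omega_E$ near $z=0$.
\end{lem}
\begin{proof}
Take $\phi\in\cH$. Locally $\alpha_\phi=\ddb(Q_0+F)$, where $Q_0$ is a Hermitian form and $F=O(|z|^3)$. The open set $\{A:|\Theta(A)-\hth|<\frac\pi2\}$ is connected, because it meets each line $A+\R I$ in a non-empty interval. Choose in it a smooth path $Q_s$, equal to $Q_0$ for $s\leq0$ and to $\lambda|z|^2$ for $s\geq1$. Let $\chi$ be a cut-off function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Replace the local potential by
\[
Q_{s(z)}(z)+\chi(|z|/\epsilon)F(z),\qquad s(z)=\epsilon\log(\epsilon/|z|).
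\]
Nothing changes for $|z|\geq2\epsilon$. For $|z|\leq2\epsilon$, the new complex Hessian is $Q_{s(z)}+O(\epsilon)$ and $\omega=\omega_E+O(\epsilon)$. So for small $\epsilon$ we obtain the required element of $\cH$.
\end{proof}

\subsection{The radial model}
On $(\mathbb C^n,\omega_E)$ let $\rho=\log|z|^2$. The form $\ddb v(\rho)$ has the eigenvalue $e^{-\rho}v''$ once and the eigenvalue $e^{-\rho}v'$ with multiplicity $n-1$. Define functions of $(\rho,y)$ by
\begin{gather*}
\gamma=\hth-(n-1)\arctan(e^{-\rho}y),\qquad E=e^\rho\cot\gamma,\\
P=\Re\big(e^{-\ii\hth}(e^\rho+\ii y)^n\big).
\end{gather*}
We work where $0<\gamma<\pi$. There $P_y=n|e^\rho+\ii y|^{n-1}\sin\gamma>0$ and $P_\rho=EP_y$. If $(\rho,v')$ lies in this region, the phase $\Theta=\hth-\gamma+\arctan(e^{-\rho}v'')$ of $\ddb v$ is less than $\hth+\frac\pi2$, and the three quantities
\begin{equation}\label{eq: signs}
\Theta-\hth+\frac\pi2,\qquad v''+E(\rho,v'),\qquad\frac d{d\rho}P(\rho,v')
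\end{equation}
have the same sign.

Here is where the phase assumption enters. Since $|\hth|<(n-1)\frac\pi2$, the function $\gamma(0,\cdot)$ has a simple zero at $y=\tan\frac{\hth}{n-1}$. Fix $\lambda$ slightly below this zero. Then $\gamma(0,\lambda)$ is small and positive, $|n\arctan\lambda-\hth|<\frac\pi2$, and
\[
E_{yy}(0,\lambda)=\frac{2\gamma_y^2\cos\gamma}{\sin^3\gamma}-\frac{\gamma_{yy}}{\sin^2\gamma}>0.
\]
Put $\bar c=P(0,\lambda)>0$, so that $P(\rho,\lambda e^\rho)=\bar ce^{n\rho}$. Near $(0,\lambda)$, solve $P(\rho,y)=c$ for $y=Y(\rho,c)$. For $\ell>0$ let
\[
J=[\bar ce^{-n\ell},\bar ce^{n\ell}],\qquad J'=[\bar ce^{-2n\ell},\bar ce^{2n\ell}].
\]
Fix $\ell$ so small that $Y$ is defined on $[-2\ell,2\ell]\times J'$, with $0<\gamma<\pi$ and $E_{yy}>0$ at the corresponding points. Since $Y_\rho=-E(\rho,Y)$, we have
\begin{equation}\label{eq: cross}
Y_c>0,\qquad\del_\rho\left(Y_{cc}/Y_c\right)=\del_c\del_\rho\log Y_c=-E_{yy}Y_c<0.
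\end{equation}
Let $G(\rho,c)=\int_0^\rho Y(s,c)\,ds$. By \eqref{eq: signs}, each $G(\cdot,c)$ has phase exactly $\hth-\frac\pi2$. For a continuous function $v$ on $[-\ell,\ell]$ and $c\in J'$, define
\[
v^*(c)=\max_{|\rho|\leq\ell}\big(G(\rho,c)-v(\rho)\big).
\]

Choose increasing diffeomorphisms $c_0,c_1:[-\ell,\ell]\to J$ with $c_0\geq\bar ce^{n\rho}\geq c_1$, and with equality near $\rho=\pm\ell$. With $\rho_0=-\ell/2$ and $\rho_1=\ell/2$, we require that $c_i(\rho_i)=\bar c$ and that $c_i'(\rho_i)$ be large. Define $v_i$ by
\[
v_i'(\rho)=Y(\rho,c_i(\rho)),\qquad v_i(\ell)=\lambda e^\ell.
\]
By \eqref{eq: signs}, the phase of $v_i$ lies in $(\hth-\frac\pi2,\hth+\frac\pi2)$. The function $v_i-\lambda e^\rho$ vanishes near $\ell$ and is constant near $-\ell$, and $v_1-v_0$ is non-increasing. Finally, put
\[
k=\tfrac12(v_0^*+v_1^*),\qquad w(\rho)=\max_{c\in J}\big(G(\rho,c)-k(c)\big).
\]

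\begin{lem}\label{lem: gap}
We have $w^*\leq k$ on $J$. If $c_0'(\rho_0)$ and $c_1'(\rho_1)$ are large enough, then $w^*(\bar c)<k(\bar c)$.
\end{lem}
\begin{proof}
The first claim is immediate from the definitions. For $c\in J$, the maximum defining $v_i^*(c)$ is attained at $c_i^{-1}(c)$. Hence
\[
(v_i^*)'(\bar c)=G_c(\rho_i,\bar c),\qquad(v_i^*)''(\bar c)=G_{cc}(\rho_i,\bar c)+\frac{Y_c(\rho_i,\bar c)}{c_i'(\rho_i)}.
\]
Suppose $w^*(\bar c)=k(\bar c)$. Then for some $\rho$, the function $G(\rho,\cdot)-k$ has a maximum at $\bar c$. So, evaluating at $c=\bar c$,
\[
G_c(\rho)=\frac12\sum_{i=0}^1G_c(\rho_i),\qquad G_{cc}(\rho)\leq\frac12\sum_{i=0}^1\left(G_{cc}(\rho_i)+\frac{Y_c(\rho_i)}{c_i'(\rho_i)}\right).
\]
The plane curve $\rho\mapsto(G_c,G_{cc})$ has velocity $(Y_c,Y_{cc})$. By \eqref{eq: cross} it is the graph of a strictly concave function. So the equation on the left forces $G_{cc}(\rho)$ to exceed $\frac12\sum_iG_{cc}(\rho_i)$ by a positive amount which does not depend on the functions $c_i$. This contradicts the inequality on the right when both $c_i'(\rho_i)$ are large.
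\end{proof}

We fix $c_0$ and $c_1$ as in the lemma.

\subsection{Failure of $W^{2,n+1}$ regularity}
Let $\phi_*$ be given by Lemma~\ref{lem: normal}. For small $r>0$ we now write $\rho=\log|z/r|^2$ and $\Sigma=\{|\rho|\leq\ell\}\subset X$. Set
\[
\phi_i=\phi_*+r^2\big(v_i(\rho)-\lambda e^\rho\big),
\]
where the second term is extended by constants inside and outside the shell $\Sigma$. On $\Sigma$ we have $\alpha_{\phi_i}=\ddb(r^2v_i)$, whose eigenvalues with respect to $\omega_E$ are those of the model. Also $\omega=\omega_E+O(r)$ there. So $\phi_i\in\cH$ for small $r$. The same construction applied to $(1-s)c_0+sc_1$ gives a path in $\cH$ from $\phi_0$ to $\phi_1$.

Let $u$ be any weak geodesic joining $\phi_0$ to $\phi_1$. We have $0\leq\phi_1-\phi_0\leq m$, where $m$ is the value of $\phi_1-\phi_0$ near $z=0$. Lemma~\ref{lem: barrier}, with $D=X$ and $\psi=\phi_i$, gives
\[
\phi_0\leq u\leq\phi_0+tm,\qquad\phi_1-(1-t)m\leq u\leq\phi_1.
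\]
Hence $u=(1-t)\phi_0+t\phi_1$ wherever $\phi_1-\phi_0\in\{0,m\}$, in particular off $\Sigma$ and near $\del\Sigma$. On $\Sigma$ put $U=r^{-2}(u-\phi_*)+\lambda e^\rho$, so that $U(\cdot,i)=v_i$.

For $\sigma\geq0$ and $c\in J'$ define
\[
\nu_\sigma(c,t)=\max_\Sigma\big(G(\rho,c)+\sigma e^\rho-U(\cdot,t)\big).
\]
If $\sigma>0$, the Euclidean phase of $G(\rho,c)+\sigma e^\rho$ exceeds $\hth-\frac\pi2$, uniformly in $c$. The same is then true of its phase with respect to $\omega$ once $r\leq r(\sigma)$, for some $r(\sigma)\in(0,\sigma]$. For such $r$, Lemma~\ref{lem: barrier} shows that $\nu_\sigma(c,\cdot)$ is convex. Below, $o(1)$ denotes terms which tend to zero with $\sigma$, uniformly for $r\leq r(\sigma)$ and independently of $u$.

We have $\nu_\sigma(c,i)=v_i^*(c)+o(1)$ for $i=0,1$, so $\nu_\sigma(c,\frac12)\leq k(c)+o(1)$. Using this for all $c\in J$ gives $U(\cdot,\frac12)\geq w-o(1)$. This in turn improves the bound to
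\begin{equation}\label{eq: improve}
\nu_\sigma(c,\tfrac12)\leq w^*(c)+o(1),\qquad c\in J'.
\end{equation}

For small $\sigma$, the function $c_i^\sigma(\rho)=P(\rho,v_i'-\sigma e^\rho)$ is increasing, takes values in $J'$, and equals $c_i+o(1)$. Given $x\in\Sigma$, take $c=c_i^\sigma(\rho(x))$. The $\rho$-derivative of $G(\rho,c)+\sigma e^\rho-v_i$ is $Y(\rho,c)-Y(\rho,c_i^\sigma(\rho))$, so the maximum defining $\nu_\sigma(c,i)$ is attained at $x$. By convexity, for $|t-i|\leq\frac12$,
\[
U(x,i)-U(x,t)\leq\nu_\sigma(c,t)-\nu_\sigma(c,i)\leq2|t-i|\big(\nu_\sigma(c,\tfrac12)-\nu_\sigma(c,i)\big).
\]
Suppose now that $u\in W^{2,n+1}$. Let $t\to i$ and use \eqref{eq: improve}. Almost everywhere on $\Sigma$ we obtain
\begin{align*}
U_t(\cdot,0)&\geq2(v_0^*-w^*)(c_0(\rho))-o(1),\\
-U_t(\cdot,1)&\geq2(v_1^*-w^*)(c_1(\rho))-o(1).
\end{align*}
The formula for the eigenvalues shows that, on $\Sigma$,
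\[
\mu_{\phi_i}=(1+o(1))\,\tfrac1ne^{-n\rho}c_i'(\rho)\,\omega_E^n.
\]
So $\rho$ pushes $\mu_{\phi_i}|_\Sigma$ forward to $(1+o(1))\,a_nr^{2n}c_i'(\rho)\,d\rho$, where $a_n>0$ depends only on $n$. Off $\Sigma$, the two sides of \eqref{eq: conserve} have the same integrand. Therefore
\[
\int_Xu_t(\cdot,0)\,\mu_{\phi_0}-\int_Xu_t(\cdot,1)\,\mu_{\phi_1}\geq a_nr^{2n+2}\left(4\int_J(k-w^*)\,dc-o(1)\right).
\]
The integral over $J$ is positive by Lemma~\ref{lem: gap}. Fix $\sigma$, and then $r\leq r(\sigma)$, so that the right side is positive. These choices do not depend on $u$, and we have contradicted Lemma~\ref{lem: stokes}. This proves the first assertion of Theorem~\ref{thm: main} (2).

\subsection{Failure of $C^1$ regularity}
Assume that $\omega=\omega_E$ near $z=0$, and that $\Sigma$ lies in this neighborhood. We keep the same endpoints. The argument for \eqref{eq: improve} now applies to every $\sigma>0$ with $r$ fixed. Writing $\nu(t)=\nu_0(\bar c,t)$, we get
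\begin{equation}\label{eq: strict}
\nu(\tfrac12)\leq w^*(\bar c)<k(\bar c)=\tfrac12\big(\nu(0)+\nu(1)\big).
\end{equation}
Suppose $u\in C^1(X\times(0,1))$. We will show that $\nu$ is concave, which contradicts \eqref{eq: strict}.

In the coordinates $z/r$, the function $U$ solves an equation with constant coefficients on $\Sigma\times[0,1]$. The set $\{\Theta^+\geq\hth\}$ is a Dirichlet set with dual $\{\Theta^+\geq-\hth\}$, by \cite[Section 4]{Jac}. On a bounded Euclidean domain, a continuous solution of such an equation is determined by its boundary values \cite{HL}. The boundary values of $U$ are unitarily invariant, so $U=U(\rho,t)$.

Let $\mathcal O\subset(-\ell,\ell)\times(0,1)$ be the open set on which $U_\rho=Y(\rho,c)$ for some $c$ in the interior of $J'$. Suppose $\varphi(\rho,t)$ touches $U$ from above at a point of $\mathcal O$. If $\varphi_{tt}\neq0$, then \eqref{eq: schur} reads
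\[
\Theta^+=\hth-\gamma+\arctan\left(e^{-\rho}\Big(\varphi_{\rho\rho}-\frac{\varphi_{\rho t}^2}{\varphi_{tt}}\Big)\right)+\operatorname{sgn}(\varphi_{tt})\frac\pi2.
\]
Since $\Theta^+\geq\hth$ and $\gamma>0$, we must have $\varphi_{tt}\geq0$. Increase $\varphi_{tt}$ slightly and use the formula again. It shows that $D^2\varphi+\diag(E,0)\geq0$ in the variables $(\rho,t)$. Thus $U+\frac12E_0\rho^2$ is convex on any disk in $\mathcal O$ on which $E(\rho,U_\rho)\leq E_0$. Because $E(\rho,U_\rho)$ is continuous, it follows that
\begin{equation}\label{eq: distr}
D^2U+\diag\big(E(\rho,U_\rho),0\big)\geq0
\end{equation}
as distributions on $\mathcal O$, and that $U_{\rho\rho}+E\geq0$ on each time slice of $\mathcal O$.

On such a slice $U_\rho$ is continuous and locally of bounded variation. By the chain rule and $P_\rho=EP_y$, the function $P(\rho,U_\rho)$ is locally non-decreasing in $\rho$. So, as $\rho$ increases, $U_\rho$ cannot cross downward any graph $Y(\cdot,c)$ with $c$ in the interior of $J'$. Near $\rho=\pm\ell$ we have $U_\rho=\lambda e^\rho$. Hence $U_\rho$ stays between the two graphs given by the endpoints of $J$, and \eqref{eq: distr} holds on all of $(-\ell,\ell)\times(0,1)$. It also holds slightly beyond $\rho=\pm\ell$, where $U-\lambda e^\rho$ is an affine function of $t$.

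Fix $0<t_1<t_2<1$, and fix $N$ larger than $|E_y|$ at all points $(\rho,Y(\rho,c))$ with $|\rho|\leq2\ell$ and $c\in J'$. Let $W=U_s+\eta e^{N\rho}$, where $U_s$ is a mollification of $U$ at scale $s$. The exponential raises $W_{\rho\rho}$ by $\eta N^2e^{N\rho}$, and changes $E(\rho,W_\rho)$ by at most $\eta Ne^{N\rho}\sup|E_y|$. Since $U$ is $C^1$, the errors due to mollification tend to zero uniformly with $s$. So for small $\eta>0$ and then small $s$,
\[
D^2W+\diag\big(E(\rho,W_\rho),0\big)\geq0,\qquad W_{\rho\rho}+E(\rho,W_\rho)>0
\]
on $[-\ell,\ell]\times[t_1,t_2]$. By \eqref{eq: signs}, the maximum of $G(\rho,\bar c)-W(\rho,t)$ over $|\rho|\leq\ell$ is attained at the unique point where $P(\rho,W_\rho)=\bar c$. That point is interior and non-degenerate. The maximum value is therefore a smooth function of $t$, with second derivative
\[
-W_{tt}+\frac{W_{\rho t}^2}{W_{\rho\rho}+E}\leq0.
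\]
Letting $s,\eta\to0$ shows that $\nu$ is concave on $[t_1,t_2]$, and hence on $[0,1]$ by continuity. This completes the proof of Theorem~\ref{thm: main}. \qed

\begin{rk}
A flat torus with $\alpha=\tan(\hth/n)\,\omega$ realizes any prescribed phase. So $C^1$ regularity fails in examples for every $n\geq2$ and every $|\hth|<(n-1)\frac\pi2$, even when the dHYM equation has a smooth solution. We make no claim about the existence of merely continuous weak geodesics in these phases on a general K\"ahler manifold.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Ber} R. J. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

\bibitem{CGN} G. Chen, K. Ghosh, and S. Nie, \emph{Geodesics for generalised Monge-Amp\`ere equations}, arXiv:2609.07530.

\bibitem{Chen} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).

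\bibitem{CCL} J. Chu, T. C. Collins, and M.-C. Lee, \emph{The space of almost calibrated $(1,1)$ forms on a compact K\"ahler manifold}, Geom. Topol. 25 (2021), arXiv:2002.01922.

\bibitem{CHZ} J. Chu, L. Huang, and J. Zhang, \emph{Fully non-linear elliptic equations on compact almost Hermitian manifolds}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{CM} J. Chu and N. McCleerey, \emph{Fully non-linear degenerate elliptic equations in complex geometry}, arXiv:2010.03431.

\bibitem{CTW} J. Chu, V. Tosatti, and B. Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017).

\bibitem{CZ} J. Chu and B. Zhou, \emph{Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, arXiv:1702.05230.

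\bibitem{CY} T. C. Collins and S.-T. Yau, \emph{Moment maps, nonlinear PDE, and stability in mirror symmetry}, arXiv:1811.04824.

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{DR1} T. Darvas and Y. A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems}, arXiv:1405.6548.

\bibitem{DR2} T. Darvas and Y. A. Rubinstein, \emph{A minimum principle for Lagrangian graphs}, Comm. Anal. Geom. 27 (2019).

\bibitem{FKM} A. Figalli, Y.-H. Kim, and R. J. McCann, \emph{When is multidimensional screening a convex program?}, J. Econom. Theory 146 (2011).

\bibitem{FYZ} J. Fu, S.-T. Yau, and D. Zhang, \emph{The critical LYZ equation in K\"ahler geometry}, arXiv:2511.21492.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

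\bibitem{GS} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{HMW} Z. Hou, X.-N. Ma, and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010).

\bibitem{Jac} A. Jacob, \emph{Weak geodesics for the deformed Hermitian-Yang-Mills equation}, arXiv:1906.07128.

\bibitem{JS} A. Jacob and N. Sheu, \emph{The deformed Hermitian-Yang-Mills equation on the blowup of $\mathbb P^n$}, arXiv:2009.00651.

\bibitem{LYZ} N. C. Leung, S.-T. Yau, and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, arXiv:math/0005118.

\bibitem{Lin} C.-M. Lin, \emph{On the convexity of general inverse $\sigma_k$ equations}, J. Funct. Anal. 285 (2023).

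\bibitem{Loe} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009).

\bibitem{MMMS} M. Mari\~no, R. Minasian, G. Moore, and A. Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000).

\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, arXiv:2303.14282.

\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).

\bibitem{PR} V. Pidaparthy and Y. A. Rubinstein, \emph{Convexity and the degenerate special Lagrangian equation}, arXiv:2507.17018.

\bibitem{RWN} J. Ross and D. Witt Nystr\"om, \emph{The minimum principle for convex subequations}, J. Geom. Anal. 32 (2022).

\bibitem{RS} Y. A. Rubinstein and J. P. Solomon, \emph{The degenerate special Lagrangian equation}, Adv. Math. 310 (2017).

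\bibitem{Sol} J. P. Solomon, \emph{The Calabi homomorphism, Lagrangian paths and special Lagrangians}, Math. Ann. 357 (2013).

\bibitem{SY} J. P. Solomon and A. M. Yuval, \emph{Geodesics of positive Lagrangians in Milnor fibers}, Int. Math. Res. Not. (2017).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

\bibitem{Th} R. P. Thomas, \emph{Moment maps, monodromy and mirror manifolds}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem{Tos} V. Tosatti, \emph{Regularity of envelopes in K\"ahler classes}, arXiv:1702.05015.

\bibitem{WY} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013).

\bibitem{Yuan} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006).

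\end{thebibliography}

\end{document}
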